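\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{{\rm E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qn}{\vec{Q}_n}
\newcommand{\V}{\vec{V}}
\newcommand{\T}{\vec{T}}
\newcommand{\exv}{{\rm ex}_v}

\begin{document}
\title{On fork-free subsets of the oriented hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The oriented hypercube $\Qn$ is the Hasse diagram of the Boolean lattice
with all edges directed upwards. The fork $\V_r$ consists of $r$ arcs with
a common tail. Let $\exv(\V_r,\Qn)$ be the largest number of vertices of
$\Qn$ spanning no copy of $\V_r$. Gerbner, Methuku, Nagy, Patk\'os, and
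Vizer proved $\exv(\V_2,\Qn)=2^{n-1}+1$. For $r\geq 3$, the second-order
term was known to lie between $\Omega(n^{r-2})$ and $O(2^n/n)$. We show
that both estimates are off by an exponential factor. The second-order
term is at least $4^{\lfloor n/5\rfloor}$, and
$\exv(\V_r,\Qn)=2^{n-1}+2^{n-\Theta(n/r)}$ uniformly for
$3\leq r\leq n/\ln n$.
\end{abstract}

\section{Introduction}
How large can a family of subsets of $[n]:=\{1,\ldots,n\}$ be if each
member lies below only a few others? If no containment is allowed, the
answer is ${n\choose \lfloor n/2\rfloor}$ by Sperner's Theorem~\cite{Spe}.
Katona and Tarj\'an~\cite{KatTar} (for $r=2$) and De~Bonis and
Katona~\cite{DebKat} (for general $r$) considered families in which no
member is contained in $r$ others. They showed that the maximum exceeds
Sperner's bound by a fraction of order $1/n$. In this paper we study the
version in which only containments between consecutive levels count.

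The {\em oriented hypercube} $\Qn$ has vertex set $2^{[n]}$ and an arc
from $A$ to $A\cup\{i\}$ whenever $i\notin A$. Its underlying graph is the
hypercube $Q_n$. Given an oriented graph $\vec H$, a family
$\F\subseteq 2^{[n]}$ is {\em $\vec H$-free} if $\Qn[\F]$ has no subgraph
(induced or not) isomorphic to $\vec H$. The largest size of such a family
is denoted by $\exv(\vec H,\Qn)$. The sets of even size span no arc, so we
measure this number by the {\em surplus}
$$s(n,\vec H):=\exv(\vec H,\Qn)-2^{n-1}.$$

Vertex Tur\'an problems were first studied in the undirected cube.
Johnson and Entringer~\cite{JohEnt} determined the largest vertex sets
spanning no $4$-cycle, and Johnson and Talbot~\cite{JohTal} treated
general configurations. Stars have received special attention. Chung,
F\"uredi, Graham, and Seymour~\cite{CFGS} constructed $2^{n-1}+1$ vertices
inducing maximum degree $\lceil\sqrt n\,\rceil$. Huang~\cite{Hua} proved
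that this degree is best possible, which settled the Sensitivity
Conjecture. For recent work on the surplus under a bound on the degree,
see \cite{Deg}.

The oriented problem was introduced by Gerbner, Methuku, Nagy, Patk\'os,
and Vizer~\cite{GMNPV}. They solved it exactly for directed paths and
asymptotically for oriented trees. Let $\V_r$ be the {\em $r$-fork}, the
star with $r$ arcs directed away from its center. They proved
$s(n,\V_2)=1$. For $r\geq 3$ the order of the surplus remained open. The
natural candidate is $n^{r-2}$, which comes from the $r$ highest levels
together with every second level below them. In the other direction,
counting arcs gives $O(2^n/n)$. Huang's Theorem says nothing here, since a
$\V_r$-free family may have vertices of in-degree $n$.

We determine the order of the exponential loss against $2^n$.

\begin{theorem}\label{fork}
For $n\to\infty$ and $3\leq r\leq n/\ln n$, we have
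$$\exv(\V_r,\Qn)=2^{n-1}+2^{\,n-\Theta(n/r)},$$
where the implied constants are absolute. Moreover,
$s(n,\V_r)\geq 4^{\lfloor n/5\rfloor}$ for all $r\geq 3$ and $n\geq 5$.
\end{theorem}

Thus the surplus jumps from $1$ to an exponential function between $r=2$
and $r=3$, and it is never of order $n^{r-2}$ for $r\geq3$. The upper
bound is a one-sided companion of Huang's Theorem. It says that a family
of density $\frac12+\epsilon$ has a member with
$\Omega(n/\ln(4/\epsilon))$ out-neighbors in the family.

Taking complements of all sets reverses the arcs of $\Qn$. It is
convenient to work with the reversed condition.

\begin{definition}\label{thin}
A family $\F\subseteq 2^{[n]}$ is {\em $k$-thin} if for every $A\in\F$
there are at most $k$ elements $i\in A$ with $A\setminus\{i\}\in\F$. We
write $2^{n-1}+s_k(n)$ for the largest size of a $k$-thin family.
\end{definition}

With this notation $s(n,\V_r)=s_{r-1}(n)$. Our main result is the
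following pair of explicit bounds.

\begin{theorem}\label{main}
For $2\leq k\leq n/2$, we have
$$\frac{e^{-5n/k}}{11(n+1)}\leq \frac{s_k(n)}{2^n}\leq 4e^{-n/(75k)}.$$
\end{theorem}

We have not optimized the constants $5$ and $75$, and we do not determine
the exact exponential rate for any fixed $k\geq 2$.

The upper bound starts from Huang's signed adjacency matrix. A family with
surplus $s$ supports $s$ linearly independent eigenvectors for the
eigenvalue $\sqrt n$. The new step is a growth estimate: if the family is
$k$-thin, then such an eigenvector has only a $2^{-\Omega(n/k)}$ share of
its mass on any set near the middle level. A trace computation then bounds
the number of eigenvectors.

For the lower bound we use the correspondence of Gotsman and
Linial~\cite{GotLin} between Boolean functions and induced subgraphs of
the cube. It turns the independent sets of a $k$-uniform hypergraph into a
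$k$-thin family, whose surplus is the absolute value of their alternating
count. For example, the graph $K_5$ yields the $2$-thin family
$$\F={[5]\choose 1}\cup{[5]\choose 2}\cup{[5]\choose 4},
\qquad |\F|=2^4+4,$$
and disjoint copies of $K_5$ yield the surplus $4^{n/5}$. This graph is
the extremal example in Adamaszek's theorem~\cite{Ada} on Betti numbers of
flag complexes. For large $k$, disjoint complete $k$-uniform hypergraphs
give only $2^{n-\Theta(n\ln k/k)}$. To remove the logarithm we take a
random hypergraph, similar to Talagrand's random monotone
functions~\cite{Tal}, and estimate the expected alternating count by the
distance formula from the proof of M\"untz's theorem. For the special
families arising from hypergraphs, an upper bound of the form
$2^{n-\Omega(n/k)}$ also follows from H\aa stad's switching
lemma~\cite{Has}. That argument uses the edges of the hypergraph, which a
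general thin family does not provide.

An oriented tree has {\em height $2$} if it has an arc but no directed
path with two arcs. Forks and their reversals are the only trees of
height $2$ for which counting arcs does not give the right order of the
surplus.

\begin{corollary}\label{trees}
Let $\T$ be a fixed oriented tree of height $2$ with $r$ arcs, and let
$n\to\infty$. Then
$$s(n,\T)=
\begin{cases}
r-1 & \mbox{if } r\leq 2,\\
2^{\,n-\Theta(n/r)} & \mbox{if $r\geq 3$ and $\T$ is a star},\\
\Theta(2^n/n) & \mbox{if $\T$ is not a star},
\end{cases}$$
where the constants in the last case may depend on $\T$.
\end{corollary}

In Section 2 we recall the signed hypercube and prove the growth estimate
for eigenvectors. Section 3 contains the constructions and the proofs of
the three statements above.

\section{Induced subgraphs of hypercubes}
\subsection{The signed hypercube}
We begin with the result whose method we extend.

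\begin{theorem}[Huang's Theorem \cite{Hua}]
Any $2^{n-1}+1$ vertices of $Q_n$ induce a subgraph of maximum degree at
least $\sqrt n$.
\end{theorem}

We need only the matrix from its proof, which we write as a sum of
anticommuting terms (compare Karasev~\cite{Kar}). Let $W$ be the space of
real functions on $2^{[n]}$, with the orthonormal basis
$\{e_A\}_{A\subseteq[n]}$. We use $\|\cdot\|$ for the Euclidean norm and
for the corresponding operator norm. For $i\in[n]$ and $J\subseteq [n]$,
define
$$\gamma_i e_A:=(-1)^{|A\cap[i-1]|}\,e_{A\triangle\{i\}},\qquad
D_J:=\sum_{i\in J}\gamma_i,\qquad D:=D_{[n]}.$$
The sign in $\gamma_i$ does not depend on whether $i\in A$. Hence
$\gamma_i$ is symmetric and $\gamma_i^2=I$. If $i<j$, flipping $i$ changes
the sign in $\gamma_j$, while flipping $j$ does not change the sign in
$\gamma_i$. So $\gamma_i\gamma_j=-\gamma_j\gamma_i$, and
\begin{equation}\label{eq:square}
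D_J^2=|J|\cdot I,\qquad \|D_J\|=\sqrt{|J|}.
\end{equation}
In particular, the eigenvalues of $D$ are $\pm\sqrt n$. Since $D$ has
trace zero, each has multiplicity $2^{n-1}$. For a family $\F$, put
$$K(\F):=\{\psi\in W\colon D\psi=\sqrt n\,\psi
\mbox{ and } \psi(B)=0 \mbox{ for all } B\notin\F\}.$$
This is the intersection of two subspaces of $W$ of dimensions $2^{n-1}$
and $|\F|$. Therefore
\begin{equation}\label{eq:dim}
\dim K(\F)\geq |\F|-2^{n-1}.
\end{equation}

\subsection{A lemma on eigenvectors supported on thin families}
Fix a set $A$ near the middle level. By \eqref{eq:square}, the directions
outside $A$ can account for only part of the eigenvalue $\sqrt n$. In a
thin family, the directions inside $A$ contribute little on sets that miss
few elements of $A$. This forces an eigenvector to grow as more elements
of $A$ are removed.

\begin{lemma}\label{growth}
Let $k\geq 1$, let $\F$ be $k$-thin, and let $\psi\in K(\F)$. For every
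$A\subseteq[n]$, we have
$$\psi(A)^2\leq 4^{-R}\,\|\psi\|^2,\qquad\mbox{where }
R:=\left\lfloor\frac{|A|^2}{25kn}\right\rfloor.$$
\end{lemma}

\noindent{\bf Proof:}
We may assume $R\geq 1$. Set $l:=|A|$. For each integer $j$, let
$$\F_j:=\{B\in\F\colon |A\setminus B|=j\},$$
and let $P_j$ be the orthogonal projection onto the functions supported on
$\F_j$. Write $\psi_j:=P_j\psi$ and $m_j:=\|\psi_j\|$. Then
$\psi=\sum_j\psi_j$, $m_{-1}=0$, and $m_0\geq|\psi(A)|$.

\medskip
\noindent{\bf Claim a:} For $j\geq 0$, the matrix $M_j:=P_jD_AP_{j-1}$ has
norm at most $\sqrt{kj}$.

A nonzero entry of $M_j$ equals $\pm1$. It lies in a column $B\in\F_{j-1}$
and a row $B'\in\F_j$ with $B'=B\setminus\{i\}$ for some $i\in A$. Since
$\F$ is $k$-thin, each column has at most $k$ nonzero entries. Since $i$
must belong to $A\setminus B'$, each row has at most $j$ nonzero entries.
By the Cauchy--Schwarz inequality, every $\phi\in W$ satisfies
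$$\|M_j\phi\|^2\leq
j\sum_{B'}\ \sum_{B\colon M_j(B',B)\neq0}\phi(B)^2\leq kj\,\|\phi\|^2.$$

\medskip
\noindent{\bf Claim b:} For $0\leq j\leq R-1$, we have
$\frac52\,m_j\leq m_{j-1}+m_{j+1}$.

Flipping an element outside $A$ preserves $|A\setminus B|$, and flipping
an element of $A$ changes it by one. Applying $P_j$ to the equation
$\sqrt n\,\psi=D\psi$, we obtain
$$\sqrt n\,\psi_j=P_jD_{[n]\setminus A}\,\psi_j
+M_j\psi_{j-1}+M_{j+1}^{\top}\psi_{j+1}.$$
Take norms, and use \eqref{eq:square} and Claim a. This gives
\begin{equation}\label{eq:rec}
\left(\sqrt n-\sqrt{n-l}\,\right)m_j\leq
\sqrt{kj}\;m_{j-1}+\sqrt{k(j+1)}\;m_{j+1}.
\end{equation}
On the left of \eqref{eq:rec} we have
$$\sqrt n-\sqrt{n-l}=\frac{l}{\sqrt n+\sqrt{n-l}}\geq\frac{l}{2\sqrt n}.$$
On the right, both coefficients are at most
$\sqrt{kR}\leq \frac{l}{5\sqrt n}$. Claim b follows.

\medskip
If $0\leq j\leq R-1$ and $m_j\geq 2m_{j-1}$, then Claim b gives
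$m_{j+1}\geq\frac52m_j-\frac12m_j=2m_j$. Since $m_0\geq 0=2m_{-1}$,
induction on $j$ yields
$$\|\psi\|\geq m_R\geq 2^Rm_0\geq 2^R|\psi(A)|,$$
as required. \hfill$\square$

\section{Proof of the main theorem}
The lower bound rests on three lemmas. Let $G$ be a $k$-uniform hypergraph
on $[n]$. A set is {\em independent} if it contains no edge of $G$. Define
the alternating count
$$a(G):=\sum_{S\ {\rm independent}}(-1)^{|S|}.$$

\begin{lemma}\label{switch}
For every $k$-uniform hypergraph $G$ on $[n]$, we have
$s_k(n)\geq|a(G)|$.
\end{lemma}

\noindent{\bf Proof:}
Choose $p\in\{0,1\}$ with $(-1)^pa(G)\geq 0$. Let $\F$ consist of the
independent sets whose size has parity $p$ and the non-independent sets
whose size has parity $1-p$. There are $2^{n-1}$ sets of parity $1-p$, so
$|\F|=2^{n-1}+|a(G)|$.

Suppose that $i\in A$ and that both $A$ and $A\setminus\{i\}$ lie in $\F$.
Their sizes have different parities, so exactly one of them is
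independent. Subsets of independent sets are independent, so it is
$A\setminus\{i\}$. Thus $A$ contains an edge of $G$, and $i$ belongs to
every edge contained in $A$. This leaves at most $k$ choices for $i$, and
$\F$ is $k$-thin. \hfill$\square$

\medskip
The next lemma is the classical distance formula behind M\"untz's theorem
(see \cite{BorErd}). We include its short proof.

\begin{lemma}\label{muntz}
Let $\{\mu_j\}_{j\in J}$ be finitely many distinct positive numbers, let
$\{c_j\}_{j\in J}$ be real numbers, and let $m\in J$. Then
$$\int_0^\infty\Big(\sum_{j\in J}c_je^{-\mu_jt}\Big)^2dt\geq
\frac{c_m^2}{2\mu_m}\prod_{j\neq m}
\left(\frac{\mu_j-\mu_m}{\mu_j+\mu_m}\right)^2.$$
\end{lemma}

\noindent{\bf Proof:}
In $L^2(0,\infty)$, the functions $e^{-\mu_jt}$ have the Gram matrix
$\big(1/(\mu_i+\mu_j)\big)_{i,j}$. By Cauchy's formula, its determinant is
$$\frac{\prod_{i<j}(\mu_i-\mu_j)^2}{\prod_{i,j}(\mu_i+\mu_j)}.$$
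Let $\delta$ be the distance from $e^{-\mu_mt}$ to the span of the other
functions. Then $\delta^2$ is the quotient of the Gram determinants for
$J$ and for $J\setminus\{m\}$, that is,
$$\delta^2=\frac{1}{2\mu_m}\prod_{j\neq m}
\left(\frac{\mu_j-\mu_m}{\mu_j+\mu_m}\right)^2.$$
The integral is at least $c_m^2\delta^2$. \hfill$\square$

\begin{lemma}\label{random}
For $2\leq k\leq n/2$, there is a $k$-uniform hypergraph $G$ on $[n]$ with
$$|a(G)|\geq\frac{2^n\,e^{-5n/k}}{11(n+1)}.$$
\end{lemma}

\noindent{\bf Proof:}
Let $M$ be the maximum of $|a(G)|$ over all $k$-uniform hypergraphs on
$[n]$. For $t\geq 0$, let $G_t$ be the random hypergraph in which each
$k$-set is an edge with probability $1-e^{-t}$, independently of the
others. A given $j$-set is independent in $G_t$ with probability
$e^{-\lambda_jt}$, where $\lambda_j:={j\choose k}$. Hence
$$f(t):=\E\big(a(G_t)\big)=\sum_{j=0}^n(-1)^j{n\choose j}e^{-\lambda_jt},$$
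and $|f(t)|\leq M$ for all $t\geq 0$.

All terms with $j<k$ are constant. We collect them into one term with
index $k-1$ and put $J:=\{k-1,k,\ldots,n\}$. The numbers $\lambda_j$ for
$j\in J$ are distinct. Let $m:=\lceil n/2\rceil$. Since $m\geq k$, we have
$\lambda_m>0$, and the coefficient of $e^{-\lambda_mt}$ in $f$ is
$\pm{n\choose m}$.

Set $b:=\lambda_m/n$, and apply Lemma \ref{muntz} to $e^{-bt}f(t)$, with
$\mu_j=\lambda_j+b$. The integral is at most $M^2/(2b)$, and
$b/\mu_m=1/(n+1)$. Therefore
$$M\geq\frac{1}{\sqrt{n+1}}{n\choose m}
\prod_{j\in J\setminus\{m\}}
\frac{|\lambda_j-\lambda_m|}{\lambda_j+\lambda_m+2b}.$$
The product has at most $n$ factors, and
$\lambda_j+\lambda_m+2b\leq(1+\frac2n)(\lambda_j+\lambda_m)$. Together
with the standard estimate ${n\choose m}\geq 2^n/\sqrt{2(n+1)}$ and
$\sqrt2\,e^2<11$, this gives
\begin{equation}\label{eq:M}
M\geq\frac{2^n}{11(n+1)}\prod_{j\in J\setminus\{m\}}
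\frac{|\lambda_j-\lambda_m|}{\lambda_j+\lambda_m}.
\end{equation}

It remains to bound the product. For $k<j\leq n$ we have
$$\frac{\lambda_j}{\lambda_{j-1}}=\frac{1}{1-k/j}\geq e^{k/n}.$$
For positive $x$ and $y$, we have
$\frac{|x-y|}{x+y}=\tanh\left(\frac12|\ln\frac xy|\right)$. It follows
that
\begin{equation}\label{eq:tanh}
\frac{|\lambda_j-\lambda_m|}{\lambda_j+\lambda_m}\geq
\tanh\frac{k|j-m|}{2n}
\end{equation}
for $k\leq j\leq n$. Inequality \eqref{eq:tanh} also holds for $j=k-1$,
where its left side equals $1$. The function
$$-\ln\tanh x=2\sum_{i\geq1\ {\rm odd}}\frac{e^{-2ix}}{i}$$
is positive and decreasing on $(0,\infty)$, and its integral over this
interval is $\sum_{i\ {\rm odd}}i^{-2}=\pi^2/8$. Each positive integer
occurs at most twice as $|j-m|$. Hence
\begin{align*}
-\ln\prod_{j\in J\setminus\{m\}}
\frac{|\lambda_j-\lambda_m|}{\lambda_j+\lambda_m}
&\leq 2\sum_{d\geq1}\left(-\ln\tanh\frac{kd}{2n}\right)\\
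&\leq 2\cdot\frac{2n}{k}\cdot\frac{\pi^2}{8}
<\frac{5n}{k}.
\end{align*}
Substituting this into \eqref{eq:M} proves the lemma. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{main}:}
The lower bound follows from Lemmas \ref{switch} and \ref{random}.

For the upper bound, let $\F$ be a $k$-thin family, and let $\Pi$ be the
orthogonal projection onto $K(\F)$. For $A\subseteq[n]$, the vector
$\psi:=\Pi e_A$ lies in $K(\F)$ and satisfies
$\psi(A)=\|\psi\|^2=\Pi(A,A)$. By Lemma \ref{growth},
$$\Pi(A,A)\leq 4^{-\lfloor |A|^2/(25kn)\rfloor}.$$
Since $(|A|-\frac n2)^2\geq0$, we have $|A|^2/n\geq|A|-\frac n4$. With
$x:=\frac{\ln4}{25k}$, we conclude
\begin{equation}\label{eq:diag}
\Pi(A,A)\leq 4e^{xn/4}\,e^{-x|A|}.
\end{equation}
The trace of $\Pi$ equals $\dim K(\F)$. Summing \eqref{eq:diag} over all
$A$ and using \eqref{eq:dim}, we get
\begin{align*}
|\F|-2^{n-1}&\leq 4e^{xn/4}\left(1+e^{-x}\right)^n\\
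&=4\cdot2^n\,e^{-xn/4}\cosh^n\frac x2\\
&\leq 4\cdot2^n\exp\left(-\frac{xn}{4}\Big(1-\frac x2\Big)\right),
\end{align*}
where the last step uses $\cosh y\leq e^{y^2/2}$. Finally, $x<0.056$, so
$$\frac x4\Big(1-\frac x2\Big)>\frac{0.972\ln4}{100k}>\frac{1}{75k}.$$
This proves the upper bound. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{fork}:}
Apply Theorem \ref{main} with $k=r-1$. We have $\frac23r\leq k<r$ and
$n/k\geq\ln n$. So for large $n$ the condition $k\leq n/2$ holds, and the
factors $11(n+1)$ and $4$ change only the constants in the exponent. This
gives the first statement.

For the second, partition $[n]$ into $\lfloor n/5\rfloor$ parts of size at
least $5$, and let $G$ be the disjoint union of the complete graphs on
these parts. We have $a(K_q)=1-q$, and $a$ is multiplicative over disjoint
unions. By Lemma \ref{switch},
$$s(n,\V_r)\geq s_2(n)\geq|a(G)|\geq4^{\lfloor n/5\rfloor}$$
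for every $r\geq3$. \hfill$\square$

\medskip
\noindent{\bf Proof of Corollary \ref{trees}:}
A star of height $2$ is a fork or the reversal of a fork, and reversal
does not change the surplus. The case $r=1$ holds because $Q_n$ has a
perfect matching. The case $r=2$ is the theorem $s(n,\V_2)=1$ of
\cite{GMNPV}. Larger stars are covered by Theorem \ref{fork}.

Now suppose that $\T$ is not a star, so that its underlying tree contains
a path with three edges. Here both bounds follow from standard arguments.
Label the elements of $[n]$ by distinct vectors of $\mathbb{F}_2^d$, where
$n\leq 2^d<2n$. By the pigeonhole principle, there is a family $\C$ of at
least $2^{n-1}/(2n)$ sets of odd size with the same sum of labels. No two
members of $\C$ have a common neighbor in $Q_n$. Thus $\C$ and the sets of
even size together induce a disjoint union of stars. This family is
$\T$-free, so $s(n,\T)\geq 2^n/(4n)$.

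Conversely, let $|\F|=2^{n-1}+s$ with $s\geq 4r2^n/n$. The arcs in any one
direction form a perfect matching of $\Qn$, so at least $s$ of them lie
inside $\F$. Hence $\F$ spans at least $ns$ arcs. A random partition shows
that we can write $\F=\F'\cup\F''$, with $\F'$ and $\F''$ disjoint, so
that at least $ns/4\geq r|\F|$ arcs go from $\F'$ to $\F''$. The bipartite
graph formed by these arcs has a subgraph of minimum degree at least $r$.
In this subgraph we can embed $\T$ greedily, with its sources in $\F'$ and
its sinks in $\F''$. Therefore $s(n,\T)<4r2^n/n$. \hfill$\square$

\end{document}
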